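\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The triangle law for long products]{The triangle law and the circular law for long products of random matrices with arbitrary entries}
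\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a product of $m$ independent $n\times n$ matrices with i.i.d.\ real entries of mean zero and variance $1/n$. Hanin and Jiang (2025) proved that if the entries have a bounded density and a finite fourth moment, then the $m$-th roots of the singular values of $M$ obey Newman's triangle law as $m$ and $n$ tend to infinity.

We remove both hypotheses and find, for every entry distribution, the condition on $m$ and $n$ that is necessary and sufficient for the triangle law. For a distribution with an atom, such as a random sign, the condition is $\log m=o(n^2)$. The same condition characterizes the circular law for the $m$-th roots of the eigenvalues of $M$. We also determine exactly which distributions give the triangle law for the Lyapunov exponents.

Following an idea of Hall and Perales, we read the singular values from the coefficients of a characteristic polynomial. The main new step shows that the losses caused by singular factors do not accumulate along the product.
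\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Previous work}

Fix a real random variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$. Let $W,W_1,W_2,\dots$ be independent $n\times n$ matrices whose entries are independent copies of $\xi/\sqrt n$, and put
\[
M=W_m\cdots W_1 .
\]
Denote the singular values of $M$ by $s_1\ge\dots\ge s_n$ and its eigenvalues by $\lambda_1,\dots,\lambda_n$, with $|\lambda_1|\ge\dots\ge|\lambda_n|$. The \emph{triangle distribution} is the probability measure $2x\,dx$ on $[0,1]$. We say that the \emph{triangle law} holds if the empirical measure of $s_1^{1/m},\dots,s_n^{1/m}$ converges weakly in probability to this distribution.

If $n$ is fixed and $m\to\infty$, then $s_j^{1/m}\to e^{\gamma_j}$ almost surely, where $\gamma_j\in[-\infty,\infty)$ are the Lyapunov exponents \cite{FK}. Newman \cite{Newman} found that for Gaussian entries the numbers $e^{\gamma_j}$ approach the triangle distribution as $n\to\infty$. Isopi and Newman \cite{IN} extended this to other entries under a bounded-density hypothesis. With the limits taken in the opposite order, the triangle law is an instance of the free multiplicative law of large numbers \cite{Kargin,Tucci,HM}.

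The joint limit was treated by Hanin and Paouris \cite{HPa} for Gaussian entries. The most general result we know is the following one from \cite{HJ}, where it comes with a rate of convergence.

\medskip
\textbf{[Hanin--Jiang].} \emph{If $\xi$ has a bounded density and a finite fourth moment, the triangle law holds as $m,n\to\infty$ at any relative rate.}
\medskip

Hanin and Jiang point out that some hypothesis is needed: if $\xi$ has an atom, the product can collapse to rank one when $m$ is exponentially large in $n^2$. This leaves open what happens for discrete entries, and more generally how much of the triangle law is universal.

The difficulty appears long before the collapse. A matrix of random signs is singular with probability at least $2^{-n}$. Once $m$ is much larger than $n2^n$, the product contains far more than $n$ singular factors, and in principle each of them could lower its rank.

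There is a parallel question for eigenvalues. The polynomial
\begin{equation}\label{P.def}
P(z)=\det(z^mI-M)
\end{equation}
has as its roots all the $m$-th roots of the $\lambda_j$. It is the characteristic polynomial of the block cyclic matrix built from $W_1,\dots,W_m$. For fixed $m$, its roots obey the circular law by work of G\"otze and Tikhomirov \cite{GT} and of O'Rourke and Soshnikov \cite{OS}. For complex Gaussian entries, $m$ may grow arbitrarily; see Jiang and Qi \cite{JQ}. For other entries, growing values of $m$ have been reached through the theory of non-Hermitian band matrices; see Han \cite{Han}. We know of no result, for singular values or for eigenvalues, in the range where the product contains singular factors.

\subsection{Our results}

We answer both questions for every $\xi$. Define the concentration function of $\xi$ and an associated threshold by
\[
Q(\sigma)=\sup_{b\in\R}\Prob(|\xi-b|\le\sigma),\qquad
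\Lambda(m)=\sup_{2\le L\le m}\ \frac{\log L}{-\log Q(e^{-L})}.
\]
By Lemma \ref{basic.lem} below, $Q(e^{-L})\le\rho$ for a constant $\rho<1$ and all $L\ge2$. In particular $\Lambda(m)=O(\log m)$.

\begin{theorem}\label{main.thm}
Let $\xi$ be any real random variable with mean zero and variance one. Let $n\to\infty$ and $m=m_n\to\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] The triangle law holds.
\item[(b)] The empirical root measure of the polynomial \eqref{P.def} converges weakly in probability to the uniform distribution on the unit disk.
\item[(c)] $\Lambda(m)=o(n^2)$.
\end{enumerate}
\end{theorem}

If $\xi$ has an atom, then $Q$ is bounded below and $\Lambda(m)$ is comparable to $\log m$. This gives the answer for discrete entries.

\begin{corollary}\label{atom.cor}
For every $\xi$, statements (a) and (b) hold if $m\to\infty$ and $\log m=o(n^2)$. If $\xi$ has an atom, neither of them holds for any other sequence $m\to\infty$.
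\end{corollary}

At the other extreme, $\Lambda$ is bounded exactly when
\begin{equation}\label{logHolder}
Q(\sigma)\le|\log\sigma|^{-\theta}\qquad\text{for some $\theta>0$ and all $0<\sigma\le e^{-2}$.}
\end{equation}
In that case (a) and (b) hold at every relative rate. Condition \eqref{logHolder} is much weaker than having a bounded density, and it is the exact condition for Newman's original form of the law.

\begin{corollary}\label{lyap.cor}
The empirical measure of $e^{\gamma_1},\dots,e^{\gamma_n}$ converges to the triangle distribution as $n\to\infty$ if and only if \eqref{logHolder} holds.
\end{corollary}

Our starting point is the method of Hall and Perales \cite{HP}, who study polynomials of the form $p(z^m)$ under repeated differentiation. They show that the roots $x_1\ge\dots\ge x_n>0$ of a polynomial satisfy
\[
\frac1k\,\frac{\mathsf e_k}{\mathsf e_{k-1}}\le x_k\le(n-k+1)\,\frac{\mathsf e_k}{\mathsf e_{k-1}},
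\]
where $\mathsf e_k$ is the $k$-th elementary symmetric function of the roots divided by $\binom nk$. (See also Fujie and Ueda \cite{FU}.) The prefactors are harmless after taking $m$-th roots, so one can work with coefficients instead of roots.

We apply this idea to $\det(xI-M^TM)$. For every $\xi$, the \emph{expected} coefficients of this polynomial satisfy $\E\mathsf e_k/\E\mathsf e_{k-1}=(1-\frac{k-1}n)^m$, which already displays the triangle law. What must be proved is that the coefficients are not much smaller than their means.

Our main tool for this is Proposition \ref{noacc.prop}. It says that a subspace of dimension $\alpha n$, once carried along by the product for a polynomial number of steps, is degenerate for the next factor with probability only $e^{-cn^2}$. For a fixed subspace this probability can be as large as $2^{-n}$. Here is one consequence.

\begin{theorem}\label{rank.thm}
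For every $\xi$ and $\alpha\in(0,1)$ there is $c>0$ such that, for all large $n$ and all $m$,
\[
\Prob\bigl(\rank(W_m\cdots W_1)<\lfloor\alpha n\rfloor\bigr)\le m\,e^{-cn^2}.
\]
\end{theorem}

We do not obtain a rate of convergence in Theorem \ref{main.thm}, and we do not identify the limit when $\Lambda(m)$ is of exact order $n^2$.

\section{Reading the singular values from the coefficients}\label{coef.sec}

This section reduces the triangle law to a lower bound on coefficients. Write
\[
\det(xI-M^TM)=\sum_{k=0}^n(-1)^ke_k\,x^{n-k},\qquad (n)_k=n(n-1)\cdots(n-k+1).
\]
For a matrix $X$ and a subspace $U$, let $\vol(X|U)$ be the product of the singular values of the restriction of $X$ to $U$. If $X$ is injective on $U$, then $\vol(X'X|U)=\vol(X'|XU)\vol(X|U)$. We compare coefficients with products of roots rather than with single roots, which avoids any assumption of the form $m\gg\log n$.

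\begin{lemma}\label{coef.lem}
For every subspace $U$ of dimension $k$,
\begin{equation}\label{coef.bounds}
\vol(M|U)^2\le(s_1\cdots s_k)^2\le e_k\le\binom nk(s_1\cdots s_k)^2 .
\end{equation}
Moreover, $\E e_k=\binom nk\bigl((n)_k/n^k\bigr)^m$.
\end{lemma}

\begin{proof}
The first inequality is the variational characterization of $s_1\cdots s_k$. The other two hold because $e_k$ is a sum of $\binom nk$ non-negative terms, the largest of which is $(s_1\cdots s_k)^2$.

Project the rows of $\sqrt nW$ onto $U$. The squared distance from one such row to a fixed subspace of codimension $r$ in $U$ has mean $r$. Hence any $k$ of the rows have expected squared determinant $k!$, and the Cauchy--Binet formula gives $\E\vol(W|U)^2=(n)_k/n^k$. Conditioning on one factor at a time gives $\E\vol(M|U)^2=((n)_k/n^k)^m$. Finally, $e_k$ is the sum of $\vol(M|U)^2$ over the coordinate subspaces $U$ of dimension $k$.
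\end{proof}

Set $\Gamma(\alpha)=\frac12\int_0^\alpha\log(1-x)\,dx$. Then $\frac1{2n}\log((n)_k/n^k)-\Gamma(k/n)\to0$ uniformly in $0\le k\le n$. For a list $x_1\ge\dots\ge x_n\ge0$ and $g\in\R$, put
\begin{equation}\label{Phi.def}
\Phi_x(g)=\frac1n\sum_{j=1}^n\max\Bigl(\frac{\log x_j}m,\,g\Bigr)
=\max_{0\le k\le n}\Bigl[\frac{\log(x_1\cdots x_k)}{mn}+\Bigl(1-\frac kn\Bigr)g\Bigr].
\end{equation}
This function is convex and $1$-Lipschitz. Its right derivative at $g$ is the proportion of indices $j$ with $x_j^{1/m}\le e^g$. Difference quotients therefore show that if
\begin{equation}\label{Phi.limit}
\Phi_x(g)\to\tfrac12(e^{2g}-1)\quad\text{in probability, for every }g<0,
\end{equation}
then the empirical measure of the numbers $x_j^{1/m}$ converges weakly in probability to the triangle distribution.

\begin{proposition}\label{reduce.prop}
Let $m,n\to\infty$. Suppose that for all $\alpha\in(0,1)$ and $\eps>0$,
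\begin{equation}\label{coef.lower}
\Prob\Bigl(\frac1{2mn}\log e_{\lfloor\alpha n\rfloor}\ge\Gamma(\alpha)-\eps\Bigr)\to1 .
\end{equation}
Then \eqref{Phi.limit} holds for the singular values of $M$, and so does the triangle law.
\end{proposition}

\begin{proof}
By Lemma \ref{coef.lem} and Markov's inequality, with probability at least $1-2^{-n}$ we have $e_k\le4^n((n)_k/n^k)^m$ for all $k$. On this event \eqref{coef.bounds} and \eqref{Phi.def} give
\[
\Phi_s(g)\le\max_{0\le\alpha\le1}\bigl[\Gamma(\alpha)+(1-\alpha)g\bigr]+o(1).
\]
For $g<0$ the maximum is attained at $\alpha=1-e^{2g}$ and equals $\frac12(e^{2g}-1)$. For the lower bound, take $k=\lfloor\alpha n\rfloor$ in \eqref{Phi.def} with this value of $\alpha$, and use \eqref{coef.lower} and the last inequality in \eqref{coef.bounds}.
\end{proof}

\section{Estimates for a single factor}\label{single.sec}

\subsection{Problem set-up}

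\begin{notation}
We write $Z$ for a vector of $n$ independent copies of $\xi$, and $P_H$ for the orthogonal projection onto a subspace $H$. The singular values of a matrix $X$ are $s_1(X)\ge s_2(X)\ge\cdots$. Positive constants $c,C$, and the meaning of ``large $n$,'' may depend on the law of $\xi$ and on parameters declared fixed. They never depend on a subspace or a vector, or on $m$, $t$ or $L$.
\end{notation}

We need three standard facts. The third is a quantitative form of Odlyzko's lemma \cite{Od}.

\begin{lemma}\label{basic.lem}
\begin{enumerate}
\item[(i)] The variables $\ip Zu^2$, for $n\ge1$ and $|u|=1$, are uniformly integrable. There is $\rho\in(0,1)$ such that $\Prob(|\ip Zu-b|\le\frac14)\le\rho$ for all such $n,u$ and all $b\in\R$.
\item[(ii)] There is a function $\omega(r)\to0$ as $r\to\infty$ such that $\E|Z^TSZ-\tr S|\le r\,\omega(r)$ whenever $0\le S\le I$ and $\tr S\le r$.
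\item[(iii)] Suppose $V\in\R^n$ has independent coordinates with $\sup_b\Prob(|V_i-b|\le\sigma)\le q$. If $\dim H=r$ and $y\in\R^n$, then $\Prob(|P_H(V-y)|\le\sigma/n)\le q^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Split $\xi$ into a bounded centered part and a centered part of small variance. This splits $\ip Zu$ into a part with bounded fourth moment and a part with small variance, which proves uniform integrability. If no $\rho$ existed, a sequence of these linear forms would converge in law to a variable supported in an interval of length $\frac12$. By uniform integrability that variable would have variance one, which is impossible.

(ii) The off-diagonal part of $Z^TSZ$ has mean zero and variance at most $2r$. Truncating $\xi^2$ at a level $R$ shows that the centered diagonal part has $L^1$ norm at most $R\sqrt r+2r\,\E[\xi^2;\xi^2>R]$. Take $R=r^{1/4}$.

(iii) Let $B$ be an $r\times n$ matrix whose rows are an orthonormal basis of $H$. Choose the set $J$ of $r$ columns that maximizes $|\det B_J|$. By Cramer's rule the entries of $B_J^{-1}B$ have modulus at most one, so $\|B_J^{-1}\|=\|B_J^{-1}B\|\le n$. The event in question thus implies $|B_J^{-1}B(V-y)|\le\sigma$. Given the coordinates of $V$ outside $J$, this confines each $V_i$ with $i\in J$ to an interval of radius $\sigma$.
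\end{proof}

\subsection{A typical factor}

The next lemma describes the action of $W$ on a fixed subspace, outside an event of exponentially small probability. Its second part uses the small-ball method of Koltchinskii and Mendelson \cite{KM}.

\begin{lemma}\label{typical.lem}
Fix $\alpha\in(0,1)$ and put $k=\lfloor\alpha n\rfloor$. The following hold for large $n$ and every subspace $U$ of dimension $k$.
\begin{enumerate}
\item[(i)] For fixed $\eps>0$, we have $\log\vol(W|U)\ge n(\Gamma(\alpha)-\eps)$ with probability at least $1-e^{-cn}$.
\item[(ii)] There is a constant $a\in(0,1)$ such that, with probability at least $1-e^{-cn}$, we have $|Wx|\ge a|x|$ for all $x\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ be the rows of $\sqrt nW$, projected onto $U$. Fix $0<\eta\le(1-\alpha)/2$, put $d=\lfloor\eta n\rfloor$, and choose $r_0$ so that $\omega(r)\le\eta^2/8$ for $r\ge r_0$.

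We examine the rows in order and accept some of them. Let $r\ge1$ be the codimension in $U$ of the span of the rows accepted so far. The next row is accepted if its squared norm is at most $2n$ and its squared distance from this span is at least
\[
(1-\eta)r\quad\text{if }r\ge r_0,\qquad\qquad\tfrac1{16}\quad\text{if }r<r_0 .
\]
By Lemma \ref{basic.lem}, for large $n$ the conditional probability of a rejection is at most $\eta/4$ in the first case and at most $(1+\rho)/2$ in the second. More than $d/2$ rejections of the first kind have probability at most $e^{-cn}$, by Chernoff's bound. More than $d/2$ of the second kind require $d/(2r_0)$ consecutive rejections at some $r<r_0$, which is also exponentially unlikely.

Call a set $S$ of $k$ indices \emph{good} if $|X_i|^2\le2n$ for $i\in S$ and
\[
\det(X_S)^2\ge c_1(1-\eta)^nk!,\qquad c_1=16^{-r_0}/r_0!\,.
\]
Here $X_S$ is the matrix of these rows in an orthonormal basis of $U$. We have shown that $\{1,\dots,k+d\}$ contains a good set with probability at least $1-e^{-cn}$.

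(i) By exchangeability and Markov's inequality, with probability at least $1-2e^{-cn}$, at least half of all sets of $k+d$ indices contain a good set. The number of good sets is then at least
\[
\frac12\binom n{k+d}\Big/\binom{n-k}d=\frac12\binom nk\Big/\binom{k+d}d .
\]
The Cauchy--Binet formula gives
\[
\vol(W|U)^2\ge\frac{c_1(1-\eta)^n}{2\binom nd}\cdot\frac{(n)_k}{n^k}.
\]
This proves (i) if $\eta$ is small enough in terms of $\eps$.

(ii) Take $\eta=(1-\alpha)/2$, and condition on the first $k+d$ rows, assuming that they contain a good set $S$. The squared singular values of $X_S/\sqrt n$ have sum at most $2n$ and product at least $e^{-Cn}$. Consequently, for every $\theta>0$ there is $a_1>0$ such that at most $\theta^2n$ singular values are below $a_1$. Let $N\subset U$ be the span of the corresponding right singular vectors. A unit vector $x\in U$ with $\dist(x,N)\ge\theta$ satisfies $|Wx|\ge a_1\theta$.

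Let $\mathcal C$ be the set of the remaining unit vectors of $U$, which we may assume is non-empty. Using the next $d$ rows, define
\[
f=\inf_{x\in\mathcal C}\ \sum_{i=k+d+1}^{k+2d}\min(|\ip{X_i}x|,1).
\]
Each summand has mean at least $(1-\rho)/4$. Let $G$ be the sum of these $d$ rows with independent random signs. The symmetrization and contraction inequalities \cite{LT} give
\[
\E f\ge\frac{(1-\rho)d}4-2\,\E\sup_{x\in\mathcal C}\ip Gx
\ge\frac{(1-\rho)d}4-2\,\E\bigl(|P_NG|+\theta|G|\bigr)
\ge\frac{(1-\rho)d}4-4\theta n .
\]
Fix $\theta$ small enough that the right side is at least $(1-\rho)d/8$. One row changes $f$ by at most one. By the bounded differences inequality, $f\ge(1-\rho)d/16$ with probability at least $1-e^{-cn}$. Since $|Wx|\ge f/n$ on $\mathcal C$, this proves (ii).
\end{proof}

\subsection{The cost of losing dimensions}

On a subspace of codimension $j$, each dimension that is lost or nearly lost has a cost that is exponential in $j$.

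\begin{lemma}\label{drop.lem}
Let $0<\sigma\le\frac14$, $R\ge1$ and $\kappa=(\sigma/(n^2R))^n$. Let $Y$ be a subspace of codimension at least $j$, and let $D$ be the number of singular values of $W|_Y$ that are smaller than $\kappa$. Then
\[
\Prob(D\ge r,\ \|W\|\le R)\le C_0\,Q(\sigma)^{rj/2}\qquad(r\ge1),
\]
where $C_0=\prod_{i\ge1}(1-\rho^{i/2})^{-1}$.
\end{lemma}

\begin{proof}
Put $k=\dim Y$ and $q=Q(\sigma)\le\rho$. We may assume $r\le k$. Examine the rows of $\sqrt nW$, projected onto $Y$, and accept a row if its distance from the span of the accepted rows exceeds $\sigma/n$. Let $N_i$ be the number of rejections made while this span has codimension $i$ in $Y$.

By Lemma \ref{basic.lem}(iii), each such rejection has conditional probability at most $q^i$. For $i\ge r$, the conditional expectation of $q^{-rN_i/2}$ given the earlier stages is therefore at most
\[
\sum_{l\ge0}q^{(i-r/2)l}\le(1-\rho^{i/2})^{-1}.
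\]
Hence $\Prob(\sum_{i\ge r}N_i\ge j)\le C_0q^{rj/2}$.

If $\sum_{i\ge r}N_i<j$, then at least $k-r+1$ rows are accepted, because $n-k\ge j$. The product of the $k-r+1$ largest singular values of $W|_Y$ is then at least $(\sigma/n^2)^n$. If also $\|W\|\le R$, each of them is at least $\kappa$, so $D<r$.
\end{proof}

\subsection{Contraction modulo a small subspace}

Suppose $Y$ has small codimension. We show that on the vectors that it sends near $Y^\perp$, the matrix $W$ acts like a matrix $\tW$ that is a strong contraction on average.

\begin{lemma}\label{contract.lem}
Fix $b>0$. There is $\delta\in(0,\frac12)$ with the following property. For large $n$ and every subspace $Y$ of codimension at most $2\delta n$, there is a matrix $\tW$, depending measurably on $W$ and $Y$, such that for all $x,y\in\R^n$,
\begin{gather}
\E|\tW^Ty|^2\le b^2|y|^2,\label{contract.mean}\\
\|\tW\|\le1+\|W\|,\qquad|(W-\tW)x|\le C(1+\|W\|)\,|P_YWx| .\label{contract.error}
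\end{gather}
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$, to be chosen below, and put $\delta=\eta/2$ and $A=WW^T+\eta I$. Let $\Pi$ be the projection onto $Y$ that is orthogonal for the inner product $x^TAy$. Define
\[
\tW=(I-\Pi)^TW .
\]
The vector $v=(I-\Pi)y$ minimizes $v^TAv$ over $y+Y$, so $|\tW^Ty|^2\le v^TAv\le y^TAy$. We also have $W-\tW=\Pi^TP_YW$ and $\|\Pi\|\le(\|A\|/\eta)^{1/2}$. These facts give \eqref{contract.error}.

To prove \eqref{contract.mean}, we may assume that $y\perp Y$ and $|y|=1$. Let $w_1,\dots,w_n$ be the columns of $W$. Since $Av\perp Y$ and $\ip yv=1$,
\begin{equation}\label{F.sum}
v^TAv=y^TAv=\eta+\sum_{i=1}^n\ip{w_i}y\ip{w_i}v .
\end{equation}
We use the leave-one-out computation familiar from sample covariance matrices \cite{BS}. Put $A_1=A-w_1w_1^T$, and let $v_1$ minimize the quadratic form of $A_1$ over $y+Y$. Let $G$ be the inverse of the compression of $A_1$ to $Y$, extended by zero on $Y^\perp$.

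The equations $P_YAv=0$ and $P_YA_1v_1=0$ give $v=v_1-\ip{w_1}vGw_1$. Hence $\ip{w_1}v=\ip{w_1}{v_1}/(1+w_1^TGw_1)$. The vector $Z=\sqrt n\,w_1$ is independent of $(v_1,G)$, and the terms of the sum in \eqref{F.sum} have the same law. Thus
\[
\E\,v^TAv=\eta+\E\,\frac{\ip Zy\ip Z{v_1}}{1+Z^TGZ/n}.
\]

Let $\Delta=|Z^TGZ-\tr G|/n$. Since $0\le G\le I/\eta$, Lemma \ref{basic.lem}(ii) gives $\E\Delta\le\omega(n)/\eta$. By the Cauchy--Schwarz inequality, replacing $Z^TGZ$ by $\tr G$ above causes an error of at most
\[
\bigl(\E|v_1|^2\bigr)^{1/2}\,\bigl(\E[\ip Zy^2\min(1,\Delta)]\bigr)^{1/2}.
\]
Here $\eta\,\E|v_1|^2\le\E\,y^TA_1y\le2$, and the second factor tends to zero by uniform integrability. After the replacement we can average over $Z$, using $\ip y{v_1}=1$. Uniformly in $Y$ and $y$, this gives
\[
\E\,v^TAv=\eta+\E\,\frac1{1+\tr G/n}+o(1).
\]

By Cauchy interlacing, $\tr G\ge\tr A_1^{-1}-2\delta n/\eta\ge\tr A^{-1}-n$. The denominator is therefore at least $\max(1,\frac1n\tr A^{-1})$. The Marchenko--Pastur theorem, which needs only two moments \cite{BS}, gives
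\[
\frac1n\tr A^{-1}\to g(\eta):=\frac1{2\pi}\int_0^4\frac1{x+\eta}\sqrt{\frac{4-x}x}\,dx
\]
in probability. Since $g(\eta)\to\infty$ as $\eta\to0$, we can choose $\eta$ with $\eta+1/g(\eta)<b^2$.
\end{proof}

\section{Singular values of the product}\label{product.sec}

\subsection{Losses do not accumulate}

Fix $\alpha\in(0,1)$ and put $k=\lfloor\alpha n\rfloor$. It is convenient to have independent factors $W_t$ for all $t\in\mathbb Z$.

\begin{notation}\label{chain.not}
Choose a starting time $t_0$ and a subspace $U_{t_0}$ of dimension $k$. For $t>t_0$, let $U_t=W_tU_{t-1}$ if this space has dimension $k$. Otherwise, enlarge $W_tU_{t-1}$ to a space $U_t$ of dimension $k$ by a fixed measurable rule. The \emph{loss} at time $t$ is
\[
\ell_t=-\log\min\{|W_tx|:x\in U_{t-1},\ |x|=1\}\in(-\infty,\infty].
\]
\end{notation}

An enlargement takes place exactly when $\ell_t=\infty$.

\begin{proposition}\label{noacc.prop}
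There is $c>0$ such that for large $n$, all $L\ge2$ and all $t\ge t_0+6Ln^2$,
\[
\Prob(\ell_t>n^6L^2)\le Q(e^{-L})^{cn^2}.
\]
\end{proposition}

The idea is as follows. A vector of $U_{t-1}$ that is almost killed by $W_t$ has a history. Looking forward in time, its ancestors lie in the spaces $U_\tau$, where the factors typically contract very little. Looking backward, they lie near a family of small subspaces determined by the future, where the factors typically contract strongly. Both descriptions cannot be typical on the same block of time, so every block must be exceptional. Comparing growth rates in order to prove transversality is classical for products of invertible matrices of fixed size; see \cite{BL}.

\begin{proof}
Let $h=-\log Q(e^{-L})$. Then $h\ge\log(1/\rho)$. Since $\Prob(|\xi|\le2)\ge\frac34$, covering $[-2,2]$ by intervals gives $Q(e^{-L})\ge e^{-L}/4$. Hence $H:=\lceil h\rceil\le3L$.

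Take $a$ from Lemma \ref{typical.lem}(ii), and take $\delta$ from Lemma \ref{contract.lem} with $b=a/2$. Put
\[
j=\lfloor\delta n\rfloor,\qquad T=2Hn^2,\qquad R=e^{Hn^2},\qquad\kappa=\bigl(e^{-L}/(n^2R)\bigr)^n .
\]
We work in the window of times $t-T<\tau\le t$, which we divide into $2Hn$ consecutive blocks of length $n$. Note that $t-T\ge t_0$.

\smallskip
\emph{Step 1: a backward family of subspaces.} Let $Y_t$ be any fixed subspace of codimension $j$. Given $Y_\tau$, let $Y'_\tau\subset Y_\tau$ be the span of the right singular vectors of $W_\tau^T|_{Y_\tau}$ whose singular values are at least $\kappa$. Put
\[
Y_{\tau-1}=W_\tau^TY'_\tau,\qquad D_\tau=\dim Y_\tau-\dim Y_{\tau-1}.
\]
The space $Y_\tau$ depends only on $W_{\tau+1},\dots,W_t$. Every unit vector of $Y_{\tau-1}$ has the form $W_\tau^Ty$ with $y\in Y_\tau$ and $|y|\le1/\kappa$. Therefore
\begin{equation}\label{backward}
|P_{Y_{\tau-1}}x|\le\kappa^{-1}|P_{Y_\tau}W_\tau x|\qquad(x\in\R^n).
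\end{equation}
If $Y_\tau$ has codimension at most $2\delta n$, let $\tW_\tau$ be the matrix that Lemma \ref{contract.lem} assigns to $(W_\tau,Y_\tau)$. Otherwise let $\tW_\tau=0$. In both cases \eqref{contract.mean} holds conditionally on the later factors.

\smallskip
\emph{Step 2: the exceptional events.} We discard four events, each of probability at most $e^{-chn^2}$ for large $n$.

The first is that $\|W_\tau\|>R$ somewhere in the window. Since $\E\|W\|^2_{\HS}=n$, its probability is at most $Tn/R^2$.

The second is that $\sum_\tau D'_\tau\ge j$, where $D'_\tau=D_\tau\mathbf 1\{\|W_\tau\|\le R\}$. Lemma \ref{drop.lem}, applied to $W_\tau^T$, gives
\[
\E\bigl[e^{hjD'_\tau/4}\,\big|\,W_{\tau+1},\dots,W_t\bigr]\le1+C_0\sum_{r\ge1}e^{-hrj/4}\le1+\frac1T .
\]
The last inequality holds for large $n$ uniformly in $h\ge\log(1/\rho)$, because $T\le2(h+1)n^2$. The second event thus has probability at most $e^{1-hj^2/4}$.

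Call a block $\{p+1,\dots,p+n\}$ \emph{forward-bad} if it contains a time $\tau$ with $\ell_\tau>\log(1/a)$. Conditionally on the factors before the block, this has probability at most $ne^{-cn}$, by Lemma \ref{typical.lem}(ii). Call the block \emph{backward-bad} if
\[
\|\tW_{p+n}\cdots\tW_{p+1}\|>a^n/2 .
\]
Apply \eqref{contract.mean} successively to the columns of $\tW_{p+1}^T\cdots\tW_{p+n}^T$. Conditionally on the factors after the block, this product has expected squared Hilbert--Schmidt norm at most $n(a/2)^{2n}$. The block is therefore backward-bad with conditional probability at most $4n\,4^{-n}$.

Both conditional probabilities are at most $e^{-c_2n}$ for some $c_2>0$. The third event is that at least $Hn$ blocks are forward-bad, and the fourth is that at least $Hn$ blocks are backward-bad. Exposing the factors in increasing order for the third, and in decreasing order for the fourth, we see that each has probability at most $2^{2Hn}e^{-c_2Hn^2}$.

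\smallskip
\emph{Step 3: the deterministic estimate.} Assume that none of the four events occurs. Then every $Y_\tau$ has codimension at most $2j\le2\delta n$. By \eqref{contract.error}, for large $n$,
\[
\|\tW_\tau\|\le R^2,\qquad|(W_\tau-\tW_\tau)x|\le R^2|P_{Y_\tau}W_\tau x| .
\]
Moreover, some block $\{p+1,\dots,p+n\}$ is neither forward-bad nor backward-bad. Take $x\in U_p$, and put $x_p=x$ and $x_\tau=W_\tau x_{\tau-1}$ for $p<\tau\le t$. Then $|x_{p+n}|\ge a^n|x|$. Iterating \eqref{backward} gives $|P_{Y_\tau}x_\tau|\le\kappa^{-T}|x_t|$. We insert these bounds into the identity
\[
x_{p+n}=\tW_{p+n}\cdots\tW_{p+1}x+\sum_{\tau=p+1}^{p+n}\tW_{p+n}\cdots\tW_{\tau+1}(W_\tau-\tW_\tau)x_{\tau-1}
\]
and obtain
\[
a^n|x|\le\tfrac12a^n|x|+nR^{2n}\kappa^{-T}|x_t| .
\]

In particular, $W_t\cdots W_{p+1}$ is injective on $U_p$. No enlargement takes place between times $p$ and $t$, so every vector of $U_{t-1}$ is of the form $x_{t-1}$. Since $|x_{t-1}|\le R^T|x|$, we conclude that
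\[
\ell_t\le\log(2na^{-n})+(2n+T)\log R+T\log(1/\kappa)\le Cn^5L^2 .
\]
This is at most $n^6L^2$ for large $n$. Decreasing $c$ absorbs the sum over the four events.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank.thm}]
Take $t_0=-12n^2$ and $L=2$. With probability at least $1-m\rho^{cn^2}$, the losses $\ell_1,\dots,\ell_m$ are all finite. Then $M$ is injective on $U_0$.
\end{proof}

\subsection{Asymptotics as \texorpdfstring{$n\to\infty$}{n tends to infinity}}

We can now bound the coefficients from below. As in \cite{Newman,IN,HJ}, we write the growth of a volume as a sum of one-step contributions.

\begin{proof}[Proof of Theorem \ref{main.thm}, (c)$\Rightarrow$(a)]
By Proposition \ref{reduce.prop}, it suffices to prove \eqref{coef.lower}. Fix $\alpha$ and $\eps$, and use Notation \ref{chain.not} with $t_0=-6mn^2$. Let $c$ be the constant of Proposition \ref{noacc.prop}. By (c), for large $n$ we have $Q(e^{-L})^{cn^2/2}\le L^{-4}$ for all $2\le L\le m$. Hence
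\begin{equation}\label{tail}
\Prob(\ell_t>n^6L^2)\le\rho^{cn^2/2}L^{-4}\qquad(1\le t\le m,\ 2\le L\le m).
\end{equation}
Taking $L=m$ shows that, with probability tending to one, $\ell_t\le n^6m^2$ for all $1\le t\le m$.

Let $B_t$ be the event that $\log\vol(W_t|U_{t-1})<n(\Gamma(\alpha)-\eps)$. Since $U_{t-1}$ is independent of $W_t$, Lemma \ref{typical.lem}(i) gives $\Prob(B_t)\le e^{-c'n}$ for some $c'>0$. Put
\[
\hat\ell_t=\mathbf 1_{B_t}\min\bigl(\max(\ell_t,0),\,n^6m^2\bigr).
\]
Integrating \eqref{tail} yields
\[
\E\hat\ell_t\le4n^6e^{-c'n}+n^6\rho^{cn^2/2}\int_4^\infty u^{-2}\,du\to0,
\]
uniformly in $t$. Thus $\frac1m\sum_{t=1}^m\hat\ell_t\to0$ in probability.

We always have $\log\vol(W_t|U_{t-1})\ge-k\ell_t$. On the event that all the losses are at most $n^6m^2$, no enlargement occurs at the times $1,\dots,m$. Since $\Gamma(\alpha)-\eps<0$, Lemma \ref{coef.lem} then gives
\[
\frac12\log e_k\ge\log\vol(M|U_0)=\sum_{t=1}^m\log\vol(W_t|U_{t-1})\ge mn(\Gamma(\alpha)-\eps)-n\sum_{t=1}^m\hat\ell_t .
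\]
This proves \eqref{coef.lower} with $2\eps$ in place of $\eps$.
\end{proof}

\subsection{The case when \texorpdfstring{$\Lambda(m)$}{Lambda(m)} is large}

When (c) fails, enough factors have many almost equal rows to send a positive proportion of the spectrum to zero.

\begin{proof}[Proof of Theorem \ref{main.thm}, (a)$\Rightarrow$(c) and (b)$\Rightarrow$(c)]
Suppose that $\Lambda(m)>cn^2$ along a subsequence, where $0<c<1$. Choose $L\in[2,m]$ with $Q(e^{-L})^{cn^2}>1/L$. Then $L\ge\rho^{-cn^2}$. Put $q=\lfloor cn/2\rfloor$ and $k=n-q+2$.

The supremum defining $Q(e^{-L})$ is attained at some $b$. Call $t$ \emph{special} if all entries in the first $q$ rows of $\sqrt nW_t$ lie within $e^{-L}$ of $b$. This has probability $Q(e^{-L})^{qn}\ge L^{-1/2}$. Since $mL^{-1/2}\ge L^{1/2}\to\infty$, with probability tending to one there are at least $\frac12mL^{-1/2}$ special times in $\{1,\dots,m\}$.

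At a special time, $W_t$ is within $\sqrt q\,e^{-L}$ in norm of a matrix of rank at most $n-q+1$. Hence $s_k(W_t)\le e^{-L/2}$ for large $n$. Also $\E\log^+\|W\|\le\sqrt n$, so $\sum_{t\le m}\log^+\|W_t\|\le mn$ with probability tending to one.

The product of the $k$ largest singular values is submultiplicative. Together with Weyl's inequality, this gives
\[
\log|\lambda_1\cdots\lambda_k|\le\log(s_1\cdots s_k)\le mn^2-\tfrac14mL^{1/2}.
\]
Dividing by $mk$, we find that $s_k^{1/m}$ and $|\lambda_k|^{1/m}$ tend to zero in probability along the subsequence. As $k/n\to1-c/2<1$, both (a) and (b) fail.
\end{proof}

\subsection{The case when \texorpdfstring{$m$}{m} tends to infinity with \texorpdfstring{$n$}{n} fixed}

\begin{proof}[Proof of Corollary \ref{lyap.cor}]
For each $n$, choose $m_n\ge n$ so large that
\[
\Prob\Bigl(\max_j|s_j^{1/m_n}-e^{\gamma_j}|>1/n\Bigr)\le1/n .
\]
If $\Lambda$ is unbounded, require also that $\Lambda(m_n)\ge n^2$. The numbers $e^{\gamma_j}$ approach the triangle distribution if and only if (a) holds for this sequence. By the equivalence of (a) and (c), this happens if and only if $\Lambda$ is bounded, which is condition \eqref{logHolder}.
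\end{proof}

\section{Eigenvalues of the product}\label{eigen.sec}

It remains to prove that (c) implies (b). We use the last factor to compare $\det(M-wI)$ with the singular values of the product of the other factors. A loss of $e^{Cn}$ in this comparison disappears on taking $m$-th roots.

\subsection{Determinant estimates for a fixed size}

The following lemma allows a shift of arbitrarily large norm. For subgaussian entries, a much sharper estimate under the same hypothesis on $D$ is due to Jain, Sah and Sawhney \cite{JSS}. We prove a crude version that needs only two moments, following the scheme of Rudelson and Vershynin \cite{RV}.

\begin{lemma}\label{smin.lem}
Fix $\beta>0$. Uniformly over deterministic matrices $D$ having at least $\beta n$ singular values that are at most one,
\[
\Prob\bigl(s_n(W-D)\le n^{-11}\bigr)\to0 .
\]
\end{lemma}

\begin{proof}
Put $A=W-D$ and $d=\lfloor n/\log^2n\rfloor$. Call a unit vector \emph{sparse} if at most $d$ of its coordinates have modulus at least $n^{-5}$. There is a set of $e^{O(n/\log n)}$ unit vectors that approximates every sparse vector to within $n^{-4}$.

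Choose a subspace $F$ of dimension at least $\beta n$ with $\|P_FD\|\le1$. Let $F_i$ consist of the vectors of $F$ whose $i$-th coordinate vanishes. For a fixed unit vector $x$, parts (i) and (iii) of Lemma \ref{basic.lem}, applied to $V=\sqrt nWx$, give
\[
\Prob\bigl(|P_{F_i}Ax|\le\tfrac14n^{-3/2}\bigr)\le\rho^{\beta n-1}.
\]
With probability at least $1-1/n$ we have $\|W\|\le n$, and hence $\|P_{F_i}A\|\le n+1$. Take a union bound over the approximating set and over $i$, and repeat the argument for $A^T$. With probability tending to one, we obtain
\begin{equation}\label{nosparse}
|P_{F_i}Ax|\ge n^{-2}\quad\text{and}\quad|A^Tx|\ge n^{-2}\qquad\text{for all $i$ and all sparse $x$.}
\end{equation}

Let $A_i$ be the $i$-th row of $A$. Let $x^{(i)}$ be a unit vector orthogonal to the other rows and depending only on them. Denote by $E_i$ the event that $x^{(i)}$ is not sparse and $|\ip{A_i}{x^{(i)}}|\le n^{-6}$.

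The Kolmogorov--Rogozin inequality \cite{Rog} says that if $d$ independent variables each put mass at most $\rho$ on every interval of radius $\sigma$, then their sum puts mass at most $C((1-\rho)d)^{-1/2}$ on every such interval. We apply it with $\sigma=n^{-5}/4$ to $d$ large coordinates of $x^{(i)}$ and get $\Prob(E_i)\le Cd^{-1/2}$.

Now suppose that \eqref{nosparse} holds and that $|A^Ty|\le n^{-11}$ for a unit vector $y$. Then $y$ is not sparse. No $x^{(i)}$ is sparse either, because $P_{F_i}Ax^{(i)}=0$. Since $\ip{A^Ty}{x^{(i)}}=y_i\ip{A_i}{x^{(i)}}$, at least $d$ of the events $E_i$ occur. By Markov's inequality, this has probability at most $Cnd^{-3/2}\to0$.
\end{proof}

\begin{proposition}\label{det.prop}
Fix $\beta>0$. There is $C$ such that, uniformly over $w>0$ and deterministic matrices $X$ having at least $\beta n$ singular values larger than $w$,
\[
\Prob\Bigl(|\det(WX-wI)|<e^{-Cn}\prod_{j=1}^n\max(s_j(X),w)\Bigr)\to0 .
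\]
\end{proposition}

\begin{proof}
The inequality defining the event is strict and both sides are continuous in $X$. By Fatou's lemma, it is enough to treat invertible $X$. Put $D=wX^{-1}$ and $A=W-D$. After dividing by $|\det X|$, we must show that with probability tending to one,
\begin{equation}\label{det.goal}
|\det A|\ge e^{-Cn}\prod_j\max(1,s_j(D)).
\end{equation}

We start with the large singular values of $A$. We have $D^TD\le2A^TA+2W^TW$, and $\det(I+S+S')\le\det(I+S)\det(I+S')$ for positive semidefinite $S$ and $S'$. Hence
\[
\prod_j\max(1,s_j(D))^2\le\det(I+D^TD)\le3^ne^{2\|W\|^2_{\HS}}\prod_j\max(1,s_j(A))^2 .
\]
By the law of large numbers, $\|W\|_{\HS}^2\le2n$ with probability tending to one.

For the small singular values we follow Tao and Vu. By \cite[Proposition 5.1]{TV}, if $H$ is a fixed non-zero subspace of codimension $i\ge n^{0.99}$, then
\[
\Prob\bigl(\dist(Z,H)\le\tfrac12\sqrt i\bigr)=O\bigl(\exp(-n^{0.01})\bigr).
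\]
For $n^{0.99}\le i\le n/2$, let $A^{(i)}$ consist of the first $n-i$ rows of $A$. Fix one of these rows. Conditionally on the others, choose $H$ of codimension $i$ that contains them and the corresponding row of $D$. A union bound shows that with probability tending to one, for all such $i$, every row of $A^{(i)}$ is at distance at least $\frac12\sqrt{i/n}$ from the span of the other rows.

The sum of the inverse squares of these distances equals $\sum_js_j(A^{(i)})^{-2}$, since both are the trace of the inverse Gram matrix. This sum is therefore at most $4n^2/i$, and so
\[
s_{n-2i+1}(A)\ge s_{n-2i+1}(A^{(i)})\ge\frac i{2n}.
\]
It follows that $s_{n-l}(A)\ge l/(4n)$ for $2n^{0.99}\le l<n$. For smaller $l$ we use Lemma \ref{smin.lem}. Together these bounds give $\prod_j\min(1,s_j(A))\ge e^{-Cn}$, and \eqref{det.goal} follows.
\end{proof}

\subsection{Root asymptotics as \texorpdfstring{$n\to\infty$}{n tends to infinity}}

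\begin{proof}[Proof of Theorem \ref{main.thm}, (c)$\Rightarrow$(b)]
Fix $g<0$ and put $w=e^{mg}$. Weyl's inequalities and \eqref{Phi.def} give $\Phi_{|\lambda|}(g)\le\Phi_s(g)$. We showed in Section \ref{product.sec} that $\Phi_s(g)\to\frac12(e^{2g}-1)$ in probability.

For the lower bound, write $M=W_mM'$ with $M'=W_{m-1}\cdots W_1$. Condition (c) holds for $m-1$ as well, so \eqref{Phi.limit} and the triangle law hold for the singular values of $M'$. Since the functions \eqref{Phi.def} are $1$-Lipschitz,
\[
\frac1{mn}\sum_j\log\max(s_j(M'),w)\to\tfrac12(e^{2g}-1)
\]
in probability. Also, with probability tending to one, at least $\frac12(1-e^{2g})n$ singular values of $M'$ exceed $w$. Applying Proposition \ref{det.prop} conditionally on $M'$, we get
\[
2^n\prod_j\max(|\lambda_j|,w)\ge|\det(M-wI)|\ge e^{-Cn}\prod_j\max(s_j(M'),w)
\]
with probability tending to one.

Take logarithms and divide by $mn$. Since $m\to\infty$, this proves \eqref{Phi.limit} for the list $|\lambda_1|,\dots,|\lambda_n|$. Hence the moduli of the roots of $P$ approach the triangle distribution, which is the radial part of the uniform distribution on the unit disk. The roots of $P$ are invariant under rotation by $2\pi/m$ and $m\to\infty$, so (b) follows.
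\end{proof}

\end{document}
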